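\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\NT}{{\rm NT}}
\newcommand{\AT}{{\rm AT}}
\newcommand{\CO}{{\rm CO}}
\newcommand{\LB}{{\rm LB}}
\newcommand{\UB}{{\rm UB}}
\newcommand{\CI}{{\rm CI}}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title{Sharp Bounds on Network Effects in Cluster Randomized Trials and the Cluster Sizes at Which They Can Be Estimated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
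In cluster randomized trials (CRTs) with individual noncompliance, the effects among never-takers, always-takers and compliers are only partially identified. Park and Kang gave bounds that are sharp relative to a few summaries of a compliance classifier, and proved consistency for clusters of bounded size. Under the same causal assumptions, we study the bounds that are sharp relative to the joint distribution of a cluster's data. They are never wider, and they can be a single point where the earlier bounds are $[0,1]$. For binary outcomes we give an estimator and a finite-sample confidence interval, and we determine how their optimal accuracy depends on the cluster size $n$ and the number of clusters $J$. With equal clusters and no covariates, the minimax error for the two spillover effects is $\min(1,n^3/\sqrt J)$ up to a factor $\sqrt{\log n}$. We obtain the corresponding rates for all three effects and any fixed number of covariate levels. When all members of a cluster are distinguishable, uniformly consistent estimation is possible if and only if $n\le\{1/6+o(1)\}\log_2J$. With continuous outcomes it is impossible already for $n=2$, although a valid interval still attains the sharp bounds pointwise.\\
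{\it Keywords:} Interference, Minimax Rate, Noncompliance, Partial Identification, Randomization Inference
\end{abstract}

\section{Introduction}
\subsection{Motivation: What Whole Clusters Reveal About Spillovers}

In the Hong Kong influenza trial of Cowling et al.\ (2009), households were randomized to receive masks and hand sanitizer, and each member decided whether to use them. A member who refused may still have been protected by the others. Such effects within compliance types are generally not point-identified (Kang and Keele, 2018). Park and Kang (2023) bound them by a linear program whose inputs are totals over individuals, grouped by the predictions of compliance classifiers. Their Theorem 4.1 shows that the bounds are sharp given these totals, and their Theorem 4.2 shows that plug-in estimates are consistent. They point out three limitations: the bounds need not be the shortest that the covariates allow, the cluster size must be bounded, and the validity of confidence sets is left open.

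Totals over individuals discard information, because the causal assumptions constrain whole clusters. If nobody in a treated household uses a mask, the assumptions imply that nobody in it was affected. More generally, a household's data under control can be paired with its data under treatment only if all members satisfy the monotonicity assumptions at once. This paper asks what the bounds become when all such restrictions are used, and when they can be learned from a trial.

\subsection{Our Contributions and Prior Work}

We express the sharp bounds as values of a transportation problem (Theorem \ref{thm:sharp}). For binary outcomes we give estimators and confidence intervals with finite-sample guarantees under the randomization distribution (Theorem \ref{thm:upper}). The classifier may be chosen from the same data, and no smoothness, margin or uniqueness condition is used. Our main results, Theorems \ref{thm:fixed} and \ref{thm:growing}, show that these procedures have the optimal dependence on cluster size up to lower-order factors. They locate the size beyond which no estimator is uniformly consistent and no valid confidence interval shrinks uniformly to the sharp bounds. Theorem \ref{thm:cont} treats continuous outcomes and covariates.

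Writing sharp bounds as a linear program or a transport problem is an established idea. It goes back to Balke and Pearl (1997), and Acerenza et al.\ (2025) apply it to households with strategic take-up. Ji, Lei and Spector (2023) use transport duality, with monotonicity restrictions allowed, to obtain asymptotically valid inference from independent samples. Their bounds are tight when a first-stage model is accurate enough. Semenova, Khandamiryan and Korobka (2026) estimate sharp bounds on principal effects efficiently under margin and rate conditions. Voronin (2025a) shows that the value of a linear program with estimated coefficients need not be uniformly estimable, and Voronin (2025b) combines pointwise consistency with one-sided uniform control for general transport problems. Theorem \ref{thm:cont}(b) is a randomization-based result of that kind. For noncompliance with interference, Nibbering and Oosterveen (2025) bound other estimands, and Bhandari, Li and Daniels (2026) identify effects in CRTs under further assumptions. To our knowledge, the dependence of the minimax error on cluster size has not been determined before.

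Our lower bounds use the moment-matching priors of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011); see Aliakbarpour et al.\ (2019) for moment matching on partial orders. Our constructions are related to snake-in-the-box codes (Kautz, 1958). The new steps are a packing bound on the dual solutions of the transport problem, and populations in which an undetectable imbalance is amplified by the full amount that this bound permits.

\section{Setup}
\subsection{Review: Notation and Assumptions}

There are $J$ clusters. Cluster $j$ has $n_j\le n$ members and assignment $Z_j\in\{0,1\}$, and $N=\sum_jn_j$. Member $ji$ has covariates $\mathbf X_{ji}\in\mathbb R^p$. If $Z_j=z$, this member has treatment receipt $D_{ji}^{(z)}\in\{0,1\}$ and outcome $Y_{ji}^{\langle z\rangle}$. Only the assignment is random. We keep the assumptions of Park and Kang (2023).
\begin{itemize}\itemsep0pt
\item[(A1)] Outcomes in a cluster do not depend on assignments or receipts in other clusters.
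\item[(A2)] A uniformly random set of $m$ clusters is treated, with $m/J$ bounded away from $0$ and $1$.
\item[(A3)] $\sum_{ji}\{D_{ji}^{(1)}-D_{ji}^{(0)}\}\ne0$.
\item[(A4)] Assignment affects outcomes only through the vector of receipts in the cluster.
\item[(A5)] $D_{ji}^{(0)}\le D_{ji}^{(1)}$ for all $ji$.
\item[(A6)] $0\le Y_{ji}^{\langle0\rangle}\le Y_{ji}^{\langle1\rangle}\le1$ for all $ji$.
\end{itemize}
These hold throughout. A \emph{population} is a list of covariates and potential variables satisfying them.

\subsection{Causal Estimands of Interest and Problem Statement}

A member is a never-taker (NT), always-taker (AT) or complier (CO) when $(D_{ji}^{(0)},D_{ji}^{(1)})$ equals $(0,0)$, $(1,1)$ or $(0,1)$, respectively. Let $N_t$ count the members of type $t$, and let $\tau_t$ be their average \emph{gain} $Y_{ji}^{\langle1\rangle}-Y_{ji}^{\langle0\rangle}$, with $0/0=0$. Thus $\tau_\NT$ and $\tau_\AT$ are spillover effects.

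Each member carries a \emph{label} in $\{1,\dots,k\}$ determined by pre-treatment information, such as a discrete covariate or the output of classifiers. The \emph{composition} $\nu=(\nu_1,\dots,\nu_k)$ of a cluster lists how many members carry each label. The \emph{state} of a member in arm $z$ is $(D_{ji}^{(z)},Y_{ji}^{\langle z\rangle})$. For binary outcomes we write the states as $00,01,10,11$. The \emph{record} of a cluster in arm $z$ is the multiset of its members' (label, state) pairs. For a record $u$, let $D(u)$ and $Y(u)$ be its total receipt and total outcome, and call $|u|=D(u)+Y(u)$ its \emph{rank}.

Let $P_z$ be the empirical distribution of the $J$ potential records in arm $z$, and let $P=(P_0,P_1)$. The trial reveals a simple random sample from each $P_z$, with empirical distributions $\widehat P=(\widehat P_0,\widehat P_1)$. Our problem is to find the extreme values of $\tau_t$ compatible with $P$ and to estimate them.

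\section{Analyzing Network Effects with Whole Clusters}
\subsection{Bounds with a Linear Program}

An \emph{alignment} of a record $u$ with a record $v$ is a label-preserving bijection of their members along which neither receipt nor outcome decreases. Write $u\le v$ if one exists, and define
\[
u\preceq v\quad\Longleftrightarrow\quad u=v,\ \text{ or }\ u\le v\text{ and }D(u)<D(v).
\]
This is a partial order, and it encodes (A4)--(A6). An alignment gives every member a compliance type and a gain. Let $g_t^-(u,v)$ and $g_t^+(u,v)$ be the least and greatest total gain of type $t$ over alignments.

Call a pair of distributions $Q=(Q_0,Q_1)$ \emph{feasible} if the set $\Pi(Q)$ of its couplings supported on $\{u\preceq v\}$ is nonempty. The mean number $\bar N_t(Q)$ of members of type $t$ per cluster depends only on $Q$. It is the mean number of non-recipients under $Q_1$ for NT, $\int D\,dQ_0$ for AT, and $\int D\,d(Q_1-Q_0)$ for CO. Put
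\[
V_t^-(Q)=\inf_{\pi\in\Pi(Q)}\int g_t^-\,d\pi,\qquad V_t^+(Q)=\sup_{\pi\in\Pi(Q)}\int g_t^+\,d\pi,
\]
and let $\LB_t(Q)=V_t^-(Q)/\bar N_t(Q)$ and $\UB_t(Q)=V_t^+(Q)/\bar N_t(Q)$. We omit the argument when $Q=P$.

\begin{theorem}\label{thm:sharp}
Among populations with the given labels and the given $P$, the smallest and largest values of $\tau_t$ are $\LB_t$ and $\UB_t$. If the label determines the outputs of the three classifiers of Park and Kang (2023), then $[\LB_t,\UB_t]$ is contained in their bounds.
\end{theorem}

The improvement can be total. Take clusters of size two. Let half of them consist of two NTs whose outcomes are $1$ in both arms, and half of two COs whose outcomes rise from $0$ to $1$. Let the classifiers predict NT for each first member and CO for each second member. Exchanging the control outcomes of the two kinds of cluster preserves all inputs and constraints of the earlier program, so it returns $[0,1]$ for both $\tau_\NT$ and $\tau_\CO$. Under $\preceq$, the treated record without recipients can be paired only with itself. Theorem \ref{thm:sharp} therefore gives $\tau_\NT=0$ and $\tau_\CO=1$.

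\subsection{Estimators and Confidence Intervals}\label{sec:est}

Outcomes are binary until Section \ref{sec:cont}. The investigator may use the data in any way to select one of $H$ labelings, the list of which depends only on pre-treatment information. For instance, all triples of linear threshold classifiers give $k=8$ and $\log H=O(p\log N)$ by Sauer's lemma. Let $\cM$ contain all compositions that occur under these labelings. A composition $\nu$ has $K_\nu=\prod_l\binom{\nu_l+3}{3}$ possible records. Set
\[
K=\max_{\nu\in\cM}K_\nu,\qquad W=\sum_{\nu\in\cM}\frac{3K_\nu}{3+\max_l\nu_l},\qquad \nu_*=\max_{\nu\in\cM}\max_l\nu_l .
\]
On these records use the distance $\|Q-Q'\|=\sum_{z=0}^1\max_U|Q_z(U)-Q_z'(U)|$, where $U$ ranges over the sets that are upward closed under $\preceq$.

The sample $\widehat P$ need not be feasible. Let $\widehat Q$ be a feasible pair closest to it, and estimate the bounds by $\LB_t(\widehat Q)$ and $\UB_t(\widehat Q)$. Both steps are linear programs. With $m_*=\min(m,J-m)$ and the absolute constant $C_0$ of Lemma \ref{lem:vc}, put
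\[
r=2C_0\sqrt{W/m_*}+\sqrt{2\log(2H/\alpha)/m_*}.
\]
Let $\CI_t$ be the smallest closed interval that contains $[\LB_t(Q),\UB_t(Q)]$ for every feasible $Q$ with $\|Q-\widehat P\|\le\max(r,\|\widehat Q-\widehat P\|)$. The accuracy of both procedures is governed by
\[
\omega_t(x)=\inf_{0\le s\le n}\Big[s+\Big\{n+\frac{K}{b_t(s)}\Big\}x\Big],
\]
where $b_\NT(s)=b_\AT(s)=\max\{1,(\nu_*+1)^{s/\nu_*}/n\}$ and $b_\CO(s)=\max\{b_\NT(s),s^2/(6k^3)\}$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every population with binary outcomes, the following hold with probability at least $1-\alpha$ for the selected labeling and all $t$ with $N_t>0$.
\begin{itemize}\itemsep0pt
\item[(a)] $\tau_t\in[\LB_t,\UB_t]\subset\CI_t$.
\item[(b)] The estimated bounds and the endpoints of $\CI_t$ differ from $\LB_t$ and $\UB_t$ by at most $C(J/N_t)\,\omega_t(r)$.
\end{itemize}
If $H=1$, the bound in (b) also holds for the expected absolute errors.
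\end{theorem}

When $n$, $k$ and $J/N_t$ are bounded, the error is $O(\{\log(2H/\alpha)/J\}^{1/2})$ uniformly over populations. This includes populations in which the program is degenerate or the fitted classifier has no limit.

\section{Theoretical Properties: How Large Can Clusters Be?}
\subsection{Overview}

The exact restrictions that narrow the bounds also make them sensitive to $P$. A small surplus of one control record can displace a second record from its partner, which displaces a third, and so on. Every few displacements can force a spillover. The worst-case error is then the product of the sampling error and the length of the longest such chain.

Fix the labeling and $\alpha\in(0,1/2]$. Let $\cP$ be the class of populations of $J$ clusters with compositions in $\cM$ and with $N_t\ge N/10$ for all three types. The last condition rules out small denominators as a source of difficulty. We write $\cR_t$ for \emph{either} of the two risks
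\[
\inf_{\hat l,\hat u}\ \sup_{\cP}\ \E\big\{|\hat l-\LB_t|+|\hat u-\UB_t|\big\},\qquad
\inf_{[\hat l,\hat u]\ \rm valid}\ \sup_{\cP}\ \E\big\{(\LB_t-\hat l)_++(\hat u-\UB_t)_+\big\}.
\]
Here an interval is valid if it covers $\tau_t$ with probability at least $1-\alpha$ throughout $\cP$. All results below hold for both risks, and the upper bounds are attained by the procedures of Section \ref{sec:est}. Constants may depend on $\alpha$ and on the limits imposed on $m/J$.

\subsection{A Fixed Number of Labels}

Define
\[
\rho_\NT(x)=\rho_\AT(x)=\min\{1,\ n^{3k-1}x\},\qquad \rho_\CO(x)=\min\{1,\ (n^{3k-3}x)^{1/3},\ n^{3k-1}x\}.
\]

\begin{theorem}\label{thm:fixed}
Fix $k\ge1$ and let $n,J\to\infty$. Let $\cM$ be any set of $M$ compositions with $\min_l\nu_l\ge n/(2k)$ and $\sum_l\nu_l\le n$, and put $\varepsilon=(Mn^{3k-1}/J)^{1/2}$. There are $c,C>0$, depending on $k$, such that eventually
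\[
\frac{c\,\rho_t(\varepsilon)}{\sqrt{\log n}}\ \le\ \cR_t\ \le\ C\rho_t(\varepsilon),\qquad t\in\{\NT,\AT,\CO\}.
\]
Let $\Omega_\NT=\Omega_\AT=Mn^{9k-3}$ and $\Omega_\CO=Mn^{9k-7}$. Then $\cR_t\to0$ if $\Omega_t=o(J)$, and $\liminf\cR_t>0$ if $\Omega_t\ge J^{1+\eta}$ for a fixed $\eta>0$.
\end{theorem}

Without covariates and with equal cluster sizes, $k=M=1$. The critical size is then $J^{1/6+o(1)}$ for the spillover effects and $J^{1/2+o(1)}$ for the complier effect. If sizes vary freely between $n/2$ and $n$, the exponents become $1/7$ and $1/3$. The complier effect is easier because a complier's gain, $00\to11$, passes over two intermediate states, so fewer displacements with large complier gains fit into one chain.

\subsection{A Growing Number of Labels}

When the number of labels grows, the criterion for consistency is exact.

\begin{theorem}\label{thm:growing}
Let $k,J\to\infty$, and let every cluster have $\nu_*\ge1$ members of each label, so that $n=k\nu_*$ and $K=\binom{\nu_*+3}{3}^k$. For every $\eta\in(0,1/3)$ there is $c_\eta>0$ such that eventually
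\[
c_\eta\min\Big\{1,\frac{K^{3/2-\eta}}{\sqrt J}\Big\}\ \le\ \cR_t\ \le\ C\inf_{0\le\delta\le1/3}\Big\{\delta+\frac{K^{3/2-\delta}}{\sqrt J}\Big\},\qquad t\in\{\NT,\AT,\CO\}.
\]
Hence $\cR_t\to0$ if and only if $\limsup\log K/\log J\le1/3$. If all members of a cluster have different labels, then $K=4^n$, and the criterion is $\limsup n/\log_2J\le1/6$.
\end{theorem}

\subsection{Continuous Outcomes and Covariates}\label{sec:cont}

Now allow outcomes in $[0,1]$. In part (b) below we use all covariates by giving member $ji$ the label $(i,\mathbf X_{ji})$. A record of size $n'$ is then a vector in $\mathbb R^{(p+2)n'}$. Redefine $\|\cdot\|$ by letting $U$ range over the lower orthants of these spaces, and take $W=(p+2)n$ and $H=1$ in $r$. Construct $\CI_t$ from all feasible $Q$ with $\|Q-\widehat P\|\le r$.

\begin{theorem}\label{thm:cont}
(a) If all clusters have size two, $k=1$, and $\cP$ allows outcomes in $[0,1]$, then $\liminf_{J\to\infty}\cR_t>0$ for each $t$.

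(b) The interval $\CI_t$ covers $\tau_t$ with probability at least $1-\alpha$ in every population. Suppose that $n$ and $p$ are fixed, that each $P_z$ converges weakly to a distribution $P_z^\infty$, and that $N_t/J$ has a positive limit. Then for every $\eta>0$, with probability tending to one,
\[
\CI_t\subset[\LB_t(P^\infty)-\eta,\ \UB_t(P^\infty)+\eta].
\]
\end{theorem}

When clusters are drawn independently from a fixed law, $[\LB_t(P^\infty),\UB_t(P^\infty)]$ is the sharp bound given all covariates.

\section{Conclusion}

Using whole clusters gives the narrowest bounds that the assumptions allow, together with confidence intervals that are valid in finite samples. The price is a worst-case error that grows quickly with the cluster size and the number of labels, and no method avoids it. Whole-cluster analysis is therefore best suited to small clusters such as households. For large clusters, the lower bounds give a reason to settle for outer bounds such as those of Park and Kang (2023).

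We have not closed the factor $\sqrt{\log n}$ in Theorem \ref{thm:fixed}. We have also not optimized the constants in $r$, so the intervals may be conservative in small trials.

\section*{Supplementary Material}

Section \ref{sec:lem} states four lemmas, Section \ref{sec:thm} proves the theorems, and Section \ref{sec:pf} proves the lemmas.

\appendix
\section{Useful Lemmas}\label{sec:lem}

\begin{lemma}\label{lem:vc}
Let $\Delta_0$ be the largest difference between sample and population frequencies over a class of sets of VC dimension at most $W$, for a simple random sample of size $m$. For an absolute constant $C_0$, we have $\E\Delta_0\le C_0\sqrt{W/m}$ and $\Pr(\Delta_0>C_0\sqrt{W/m}+x)\le e^{-2mx^2}$ for $x>0$.
\end{lemma}

\begin{lemma}\label{lem:stab}
For binary outcomes and feasible $Q,Q'$, we have $|V_t^\pm(Q)-V_t^\pm(Q')|\le12\,\omega_t(\|Q-Q'\|)$.
\end{lemma}

Replacing assignment, receipt and outcome by one minus themselves preserves the assumptions and the gains, and it exchanges NT with AT. So lower bounds are needed only for $t\in\{\NT,\CO\}$. Define the \emph{cost} of an alignment as the total gain of its NTs if $t=\NT$, and as the total gain of its NTs and ATs if $t=\CO$. Let $\kappa(u,v)$ be the least cost of an alignment.

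\begin{definition}
A \emph{$(w,L,\Gamma)$-relay} consists of records of one composition: \emph{cells} $(\xi_\iota,\zeta_\iota)$ for $1\le\iota\le2w$, a \emph{chain} $u_0,\dots,u_{L-1},v_1,\dots,v_L$, and two records $\bot,\top$, such that the following hold.
\begin{itemize}\itemsep0pt
\item[(R1)] $\xi_\iota\preceq\zeta_{\iota'}$ if and only if $\iota=\iota'$, and $\kappa(\xi_\iota,\zeta_\iota)=0$. Neither $\xi_\iota\preceq v_i$ nor $u_i\preceq\zeta_\iota$ ever holds. Also $Y(\xi_\iota)>0$ and $Y(u_i)>0$.
\item[(R2)] $u_{i-1}\preceq v_i$ for $1\le i\le L$. There are $\gamma_1,\dots,\gamma_L\ge0$, with sum at least $\Gamma$, such that $\kappa(u_i,v_j)\ge\gamma_{i+1}+\dots+\gamma_j$ whenever $i<j$ and $u_i\preceq v_j$.
\item[(R3)] $u_i\preceq v_i$ for $0<i<L$. The pairs $(\xi_\iota,\top)$, $(\bot,\zeta_\iota)$, $(u_0,\top)$, $(\bot,v_L)$ and $(\bot,\top)$ are ordered by $\preceq$.
\end{itemize}
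Let $A=\sum_{0<i<L}\kappa(u_i,v_i)$, and let $B$ be the largest $\kappa$ among the pairs in (R3) that involve $\bot$ or $\top$. The relay is \emph{free} if $A=B=0$.
\end{definition}

\begin{lemma}\label{lem:red}
There are absolute constants $c_0,c>0$ with the following property. Let $J\to\infty$, and suppose that each of $M$ compositions in $\cM$, with sizes in $[n/2,n]$, has a $(w,L,\Gamma)$-relay. Suppose that an integer $q\ge1$ and a number $f>0$ satisfy
\begin{itemize}\itemsep0pt
\item[(i)] $Lf\le1$, $qf\le1$, and $A+qB\le c_0\Gamma$ for each relay;
\item[(ii)] $\vartheta:=eJqf^2/(Mw)\le1/2$, $Mw\,\vartheta^{q/2}\to0$, and $q^2\log(2M)=o(w)$;
\item[(iii)] $Jf\to\infty$ and $\sqrt{q/J}=o(\Gamma f/n)$.
\end{itemize}
Then $\cR_t\ge c\,\Gamma f/n$ eventually.
\end{lemma}

\begin{lemma}\label{lem:relay}
(a) Fix $k$. There are $c,C>0$ with $c^{-2}>2C$ such that the following holds for large $n$, for every composition in Theorem \ref{thm:fixed}, and for $w=\lfloor cn^{3k-1}\rfloor$. For $t=\NT$ there is a free $(w,L,cnL)$-relay whenever $C\le L\le cn^{3k-1}$. For $t=\CO$ and each integer $1\le s\le cn$, there is a free $(w,L,csL)$-relay whenever $C\le L\le cn^{3k}/s^3$.

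(b) In the setting of Theorem \ref{thm:growing}, fix $\eta\in(0,1)$ and let $k$ be large. For both $t$ and $2\le L\le K^{1-\eta}$, there is an $(L,L,\Gamma)$-relay with $\Gamma=\eta nL/10$, $A\le c_0\Gamma/2$ and $B\le n$.

(c) In the setting of Theorem \ref{thm:cont}(a), for both $t$ and every even $L$, there is a free $(L,L,L/10)$-relay.
\end{lemma}

\section{Proof of Theorems in the Main Paper}\label{sec:thm}
\subsection{Proof of Theorem \ref{thm:sharp}}

In any population, following each member from control to treatment aligns the two records of a cluster, by (A5) and (A6). If total receipt is unchanged, then the receipt vector is unchanged, and (A4) makes the records equal. The population thus defines an element of $\Pi(P)$, and $\tau_t\in[\LB_t,\UB_t]$.

Conversely, $JP_0$ and $JP_1$ are integer vectors. By the integrality of transportation polytopes, each optimum is attained by a matching of the $J$ control records to the $J$ treated records. Keep the control data of each cluster, and define its treated data from the matched record and an extremal alignment. Let the outcome vector, as a function of the receipt vector, equal the treated outcomes at the treated receipt vector and the control outcomes elsewhere. This is consistent, because equal receipt vectors occur only when $u=v$, and then an alignment changes no state. The resulting population satisfies (A1)--(A6), has the same $P$, and attains the bound.

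Finally, the inputs of the earlier program are counts of types, counts of misclassified members, and outcome totals by arm and predicted class, along with the outcome totals of treated NTs and control ATs. The type indicators are $1-D^{(1)}$, $D^{(0)}$ and $D^{(1)}-D^{(0)}$, so all these inputs are functions of $P$. That program therefore gives the same valid interval for the original population and for the two just constructed. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

In each composition, fix a most frequent label $l$. Records that differ only in how the members with label $l$ and outcome $0$ are divided between $00$ and $10$ are totally ordered by $\preceq$. There are $3K_\nu/(\nu_l+3)$ such classes, so antichains have at most $W$ elements. A set shattered by upward closed sets is an antichain, so Lemma \ref{lem:vc} applies. A union bound over arms and labelings shows that, with probability at least $1-\alpha$, $\Delta:=\|\widehat P-P\|\le r$ for every labeling. This proves (a).

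Since $P$ is feasible, $\|\widehat Q-\widehat P\|\le\Delta$. Hence every $Q$ used in $\CI_t$, including $\widehat Q$, has $\|Q-P\|\le r+2\Delta$. Integrating over level sets gives, for monotone $h$,
\begin{equation}\label{eq:layer}
\Big|\int h\,d(Q_z-P_z)\Big|\le(\max h-\min h)\max_U|Q_z(U)-P_z(U)|.
\end{equation}
Thus $|\bar N_t(Q)-\bar N_t(P)|\le n\|Q-P\|\le\omega_t(\|Q-P\|)$. As $0\le V_t^\pm(Q)\le\bar N_t(Q)$, Lemma \ref{lem:stab} yields
\[
\Big|\frac{V_t^\pm(Q)}{\bar N_t(Q)}-\frac{V_t^\pm(P)}{\bar N_t(P)}\Big|
\le\frac{|V_t^\pm(Q)-V_t^\pm(P)|+|\bar N_t(Q)-\bar N_t(P)|}{N_t/J}\le\frac{13J}{N_t}\,\omega_t(r+2\Delta).
\]
The function $\omega_t$ is increasing and concave with $\omega_t(0)=0$, so $\omega_t(3r)\le3\omega_t(r)$. This proves (b). When $H=1$, use $\E\Delta\le r$ and Jensen's inequality. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

\emph{Upper bound.} Here $K\le Cn^{3k}$, $r\le C\varepsilon$ and $N_t\ge nJ/20$. Taking $s=0$ in $\omega_t$ gives $\cR_t\le Cn^{3k-1}\varepsilon$. For CO, taking $s=\delta n$ with $0<\delta\le1$ gives $\cR_\CO\le C(\delta+n^{3k-3}\varepsilon/\delta^2)$. Choose $\delta=(n^{3k-3}\varepsilon)^{1/3}$ when this is at most one. The errors are also always at most one.

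\emph{Lower bound.} Let $c$ and $w$ be as in Lemma \ref{lem:relay}(a), and let $f$ be at most a small constant. For NT take $L=\lfloor\min(cn^{3k-1},1/f)\rfloor$. For CO take
\[
s=\big\lfloor\max[1,\min\{cn,(n^{3k}f)^{1/3}\}]\big\rfloor,\qquad L=\lfloor\min(cn^{3k}/s^3,1/f)\rfloor .
\]
These relays are free, with $Lf\le1$ and $\Gamma f/n\ge c'\rho_t(f)\ge c'f$. It remains to choose $q$ and $f$.

\emph{Case 1: $Mn^{3k-1}\ge J^{1+\eta}$ for a fixed $\eta>0$.} Take a constant $q>2(1+\eta)/\eta$ and a small constant $f\le1/q$. Then $\vartheta=O\{(Mw)^{-\eta/(1+\eta)}\}$ and $M\le n^k$, so Lemma \ref{lem:red} gives $\liminf\cR_t>0$.

\emph{Case 2: $Mn^{3k-1}\le J^2$.} Take
\[
q=\lceil2\log(Mw)\rceil,\qquad f=\min\big[1/q,\ \{Mw/(e^3Jq)\}^{1/2}\big].
\]
Then $q\asymp\log n$, $q=O(\log J)$ and $\vartheta\le e^{-2}$. Hence $Mw\vartheta^{q/2}\le1/(Mw)$ and $\sqrt{q/J}=o(f)$, and Lemma \ref{lem:red} gives $\cR_t\ge c''\rho_t(f)$. Now $f\asymp\min(1/\log n,\varepsilon/\sqrt{\log n})$. Concavity gives $\rho_t(\varepsilon/\sqrt{\log n})\ge\rho_t(\varepsilon)/\sqrt{\log n}$, while $\rho_t(1/\log n)\ge(\log n)^{-1/3}$. Together with Case 1 for $\eta=1$, this proves the displayed lower bound.

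Suppose finally that $\Omega_t\ge J^{1+\eta}$. If $t=\CO$ and $k=1$, this is Case 1. Otherwise either Case 1 applies with $\eta=1$, or Case 2 applies and $\rho_t(f)=1$ eventually. \qed

\subsection{Proof of Theorem \ref{thm:growing}}

We have $W\le K\le(\nu_*+1)^{3k}$, so $b_t(3\delta n)\ge K^\delta/n$. Theorem \ref{thm:upper} with $s=3\delta n$ gives the upper bound.

For the lower bound, apply Lemma \ref{lem:relay}(b) with $\eta/2$ in place of $\eta$, and take
\[
w=L=\lfloor\min(K^{1-\eta/2},\sqrt J)\rfloor,\qquad q=\lceil2\log L\rceil,\qquad f=\min\big[1/L,\ \{L/(e^3Jq)\}^{1/2}\big].
\]
Then $L\to\infty$, $qB=o(\Gamma)$ and $\vartheta\le e^{-2}$. Also $\Gamma f/n=(\eta/20)\min\{1,L^{3/2}/(e^3Jq)^{1/2}\}$. The conditions of Lemma \ref{lem:red} hold with $M=1$, and the lower bound follows.

If $\limsup\log K/\log J\le1/3$, then $K^{3/2-\delta}/\sqrt J\to0$ for every $\delta>0$, so $\cR_t\to0$. Otherwise $K^{3/2-\eta}\ge\sqrt J$ along a subsequence for some $\eta>0$, and there $\cR_t\ge c_\eta$. \qed

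\subsection{Proof of Theorem \ref{thm:cont}}

For (a), apply Lemmas \ref{lem:red} and \ref{lem:relay}(c) with $L=2\lceil\sqrt J\rceil$, $q=\lceil2\log L\rceil$ and $f=1/L$.

For (b), the orthants have VC dimension at most $(p+2)n$, so coverage follows from Lemma \ref{lem:vc}. With probability tending to one, every $Q$ used in $\CI_t$ has $\|Q-P\|\le r+J^{-1/4}$. Suppose the second claim fails. Then along a subsequence there are feasible $Q^J$ with $\|Q^J-P\|\to0$, and couplings $\pi_J\in\Pi(Q^J)$, whose average gains of type $t$ stay at least $\eta/2$ outside $[\LB_t(P^\infty),\UB_t(P^\infty)]$. The distribution functions show that $Q_z^J\to P_z^\infty$ weakly. So $(\pi_J)$ is tight and has a subsequential weak limit $\pi$. Receipts are discrete, so $\{u\preceq v\}$ is closed and $\pi\in\Pi(P^\infty)$. The total gain and the number of members of type $t$ are bounded continuous functions on this set. The average gains therefore converge to that under $\pi$, a contradiction. \qed

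\section{Proof of Lemmas in the Supplementary Material}\label{sec:pf}
\subsection{Proof of Lemma \ref{lem:vc}}

For sampling with replacement, the bound on $\E\Delta_0$ is the VC inequality (Vershynin, 2018, Theorem 8.3.23). Bounded differences then give $\E e^{\lambda\Delta_0}\le\exp\{\lambda C_0\sqrt{W/m}+\lambda^2/(8m)\}$ for $\lambda>0$. The expectation of a convex function of a sum of vectors is no larger without replacement than with replacement (van der Vaart and Wellner, 1996, Proposition A.1.9, due to Hoeffding). Both bounds therefore carry over, and Chernoff's method finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

Fix $s\in[0,n]$. Let $c=(g_t^--s)_+$ when treating $V_t^-$, and $c=-(g_t^+-s)_+$ when treating $V_t^+$. Put $V(Q)=\min_{\Pi(Q)}\int c\,d\pi$. Truncation lowers $V_t^\pm$ by an amount in $[0,s]$. By symmetry in $Q$ and $Q'$, it suffices to prove
\begin{equation}\label{eq:goal}
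V(Q)-V(Q')\le\{4n+12K/b_t(s)\}\|Q-Q'\|.
\end{equation}
Note that $c(u,u)=0$, and that
\begin{equation}\label{eq:ext}
c(u',v')\le c(u,v)+(|u|-|u'|)+(|v'|-|v|)\qquad\text{if }u'\le u\le v\le v'.
\end{equation}
Indeed, compose an extremal alignment of $(u,v)$ with alignments of $(u',u)$ and $(v,v')$. The two rank differences bound the number of members whose states change in the outer alignments, and each such member alters the gain of type $t$ by at most one.

\emph{Step 1: dual solutions.} Let $\pi$ be optimal for $Q$. Form a directed graph on a control copy and a treated copy of each record. Include an arc $u\to v$ of length $c(u,v)$ if $u\preceq v$, and the reverse arc, of length $-c(u,v)$, if $\pi(u,v)>0$. Optimality excludes negative cycles. Let $\phi(u)$ and $\psi(v)$ be the least length of a walk, possibly empty, ending at the control copy of $u$ and at the treated copy of $v$. Then $\psi(v)-\phi(u)\le c(u,v)$ for $u\preceq v$, with equality on the support of $\pi$. Thus $V(Q)=\int\psi\,dQ_1-\int\phi\,dQ_0$. Both functions are nonpositive. Let $-\Lambda$ be their least value.

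\emph{Step 2: $\Lambda\le12K/b_t(s)$.} Suppose $\Lambda>0$, and take a path of length $-\Lambda$. It stays in one composition, and the values of $\phi$ and $\psi$ along it are its partial lengths. Consider one of its arcs with $c(u,v)\ne0$, and let $g=g_t^\pm(u,v)>s$. Then $|\psi(v)-\phi(u)|\le g$. The intervals $I=[\phi(u)-3g,\phi(u)+3g]$ of all such arcs therefore cover $[-\Lambda,0]$.

For such an arc $u\ne v$, so $D(u)<D(v)$. Fix an alignment in which exactly $g$ members of type $t$ gain, $g_l$ of them with label $l$. Let $\mathcal Z$ be the set of records $z$ with $D(z)>D(u)$ that arise from $v$ by moving these members to states between their control and treated states. Changing only their outcomes gives $\prod_l(g_l+1)$ such records. This product exceeds $g$, and by concavity of the logarithm it is at least $(\nu_*+1)^{g/\nu_*}$. For $t=\CO$, we may instead take a label with $g_l\ge g/k$, keep one of its gaining members at $11$, and give the others any states. This gives $\binom{g_l+2}{3}\ge g^3/(6k^3)$ records. In all cases
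\[
|\mathcal Z|\ge g\,b_t(s).
\]

Define $\chi(z)=\min\{\phi(u')+c(u',z):u'\le z,\ D(u')<D(z)\}$, a function that does not depend on the arc. For $z\in\mathcal Z$, the induced alignment shows that $c(u,z)\le g$, so $\chi(z)\le\phi(u)+g$. The minimizing $u'$ satisfies $u'\preceq v$, so \eqref{eq:ext} gives
\[
\psi(v)\le\phi(u')+c(u',v)\le\chi(z)+|v|-|z|\le\chi(z)+2g.
\]
Hence $\chi(z)\in I$. Choose a minimal subfamily of the intervals with the same union. No point lies in more than two of them, so no record lies in more than two of the corresponding sets $\mathcal Z$. Summing over this subfamily gives $\Lambda\le6\sum g\le12K/b_t(s)$.

\emph{Step 3: monotonicity.} Put
\[
\psi^*(v)=\min_{u\preceq v}\{\phi(u)+c(u,v)\},\qquad\phi^*(u)=\max_{v\succeq u}\{\psi^*(v)-c(u,v)\}.
\]
Then $\psi^*(v)-\phi^*(u)\le c(u,v)$ for $u\preceq v$, and $-\Lambda\le\psi\le\psi^*\le\phi^*\le\phi\le0$. Consequently
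\[
V(Q)-V(Q')\le\int\psi^*\,d(Q_1-Q_1')-\int\phi^*\,d(Q_0-Q_0').
\]
By \eqref{eq:ext}, the functions $|v|-\psi^*(v)$ and $|u|-\phi^*(u)$ are nondecreasing under $\preceq$. So is the rank, which lies in $[0,2n]$. By \eqref{eq:layer}, the right side is at most $(\Lambda+4n)\|Q-Q'\|$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Lemma \ref{lem:red}}

There is $c_1\in(0,1]$ such that, for every $q\ge1$, two symmetric distributions $\mu_0,\mu_1$ on $[-1,1]$ have equal moments up to order $q$ and satisfy $\int|x|\,d(\mu_1-\mu_0)=c_1/q$. This is Lemma 1 of Cai and Low (2011) combined with Bernstein's approximation bound quoted there. Equality is obtained by mixing $\mu_1$ with $\mu_0$. Rescale the $\gamma_i$ of each relay so that they sum to $\Gamma$.

\emph{Step 1: two random populations.} Under hypothesis $h\in\{0,1\}$, independently for each composition, let $\theta_1,\dots,\theta_w$ be independent draws from $\mu_h$ multiplied by $qf$. Put
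\[
F=\frac{1}{16w}\sum_i|\theta_i|,\qquad F_h=\E_hF,\qquad G=F_1-F_0=\frac{c_1f}{16},\qquad\beta=F_1+\frac G4 .
\]
Within a composition, give control mass $1/(16w)$ to each $\xi_\iota$, $G$ to each $u_i$, and $\beta$ to $\bot$. Give treated masses $(1\pm\theta_i)/(16w)$ to $\zeta_{2i-1}$ and $\zeta_{2i}$, $G$ to each $v_i$, and $\beta$ to $\top$. By (i), the common total is below $1/2$. Divide the remaining mass equally among three kinds of \emph{padding} cluster, which have all outcomes zero and consist entirely of NTs, of ATs, or of COs.

By Hoeffding's inequality and (ii), $|F-F_h|\le G/4$ in every composition with probability at least $1-2M\exp\{-c_1^2w/(8q^2)\}\to1$. Condition on this event and couple the masses as follows. Pair as much of $\xi_\iota$ as possible with $\zeta_\iota$. Pair any surplus of $\xi_\iota$ with $\top$, and fill any remaining mass of $\zeta_\iota$ from $\bot$. Each of these two operations uses total mass $F$. Then:
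\begin{itemize}\itemsep0pt
\item if $h=0$, put mass $G$ on $(u_0,\top)$, on $(\bot,v_L)$, and on each $(u_i,v_i)$;
\item if $h=1$, put mass $G$ on each $(u_{i-1},v_i)$.
\end{itemize}
In either case the mass left for $(\bot,\top)$ is $F_h+G/4-F\in[0,G/2]$.

Generate $J$ independent clusters by drawing a uniform composition and then a pair from its coupling. Use a least-cost alignment and list the members in uniformly random order. Complete the potential outcomes as in the proof of Theorem \ref{thm:sharp}. Because of the padding, the population is in $\cP$ with probability tending to one.

\emph{Step 2: the data are indistinguishable.} Given $\theta$ and the assignment, the observed records are independent draws from the two marginals, and the order of members carries no further information. These marginals are defined for every $\theta$, so we may drop the conditioning at a cost of $o(1)$ in total variation. Reveal the role of each observed record in its relay. Then $\theta_i$ enters only through the way in which the $S$ treated clusters with role $\zeta_{2i-1}$ or $\zeta_{2i}$ divide between the two. The joint law of these counts $S$ is free of $\theta$, and $\E\binom Sj\le\{J/(Mw)\}^j/j!$.

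Encode the division by signs $\sigma_1,\dots,\sigma_S$. Their likelihood relative to fair signs is $\prod_a(1+\theta_i\sigma_a)$. Expand this product in the orthonormal monomials in the signs. Terms of degree at most $q$ agree under the two priors, and coefficients of degree $j$ differ by at most $2(qf)^j$. The Cauchy--Schwarz inequality and a sum over the $Mw$ independent parameters bound the total variation between the two laws of the data by
\[
Mw\Big\{\sum_{j>q}\E\binom Sj(qf)^{2j}\Big\}^{1/2}\le Mw\Big(\sum_{j>q}\vartheta^j\Big)^{1/2}\le Mw\,\vartheta^{q/2}\to0.
\]

\emph{Step 3: the costs are separated.} We have $F\le qG/c_1$. Under $h=0$, the expected total cost of the population is therefore at most $JG(A+CqB)$ for an absolute $C$. If $c_0$ is small enough, Markov's inequality shows that the cost is at most $JG\Gamma/8$ with probability at least $0.99$.

Under $h=1$, consider \emph{any} population with the same $P$. It induces a matching, respecting $\preceq$, of our control records with our treated records. Fix a composition and $1\le i\le L$. Consider the control records whose role is a cell in surplus or one of $u_0,\dots,u_{i-1}$. By (R1), each is matched to a cell in surplus, to $\top$, or to one of $v_1,\dots,v_{i-1}$, unless it belongs to a pair $(u_a,v_j)$ with $a<i\le j$. Counting both sides shows that the number of these last pairs is at least
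\[
T_i=\#(u_{i-1},v_i)-\#(\bot,\top),
\]
where $\#$ counts the generated clusters. By (R2), the total cost of the matching is at least $\sum_i\gamma_iT_i$, summed over compositions. Given $\theta$, this is a sum of $J$ independent terms, each with mean at least $G\Gamma/2$ and second moment at most $2G\Gamma^2$. Since $JG\to\infty$, it exceeds $JG\Gamma/4$ with probability tending to one.

\emph{Step 4: conclusion.} Let $T$ be the total gain of all members, which is a function of $P$. The conditional means of $T/(nJ)$ and $N_t/(nJ)$ are affine in $\theta$, with coefficients of size at most $1/(Mw)$ and constant terms free of $h$. Since $q^2f^2/(Mw)\le q/J$, both quantities equal those constants up to $O_P(\sqrt{q/J})=o_P(G\Gamma/n)$. The constant for $N_t/(nJ)$ lies in $[1/12,1]$.

Now $\tau_\NT=\text{cost}/N_\NT$ when $t=\NT$, and $\tau_\CO=(T-\text{cost})/N_\CO$ when $t=\CO$. Hence there are nonrandom $x_0,x_1$, at least $G\Gamma/(10n)$ apart, such that eventually, with probability at least $0.98$, the population is in $\cP$ and
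\[
\begin{array}{lll}
t=\NT:&\LB_t\le\tau_t\le x_0\ \text{ if }h=0,&\LB_t\ge x_1>x_0\ \text{ if }h=1;\\
t=\CO:&\UB_t\ge\tau_t\ge x_0\ \text{ if }h=0,&\UB_t\le x_1<x_0\ \text{ if }h=1.
\end{array}
\]
By Step 2, under one of the hypotheses any estimator falls on the wrong side of $(x_0+x_1)/2$ with probability at least $1/2-o(1)$. The relevant endpoint of a valid interval lies at or beyond $x_0$ with probability at least $0.48-o(1)$ under $h=0$, and hence also under $h=1$. Both risks are thus at least a constant multiple of $G\Gamma/n$. \qed

\subsection{Proof of Lemma \ref{lem:relay}}
\subsubsection{Proof of Part (a)}

Identify a record with its $k\times4$ table of counts. Constants depend only on $k$.

\emph{Cells and end records.} Call a record \emph{central} if each count for each label $l$ is within $\nu_l/20$ of $\nu_l/4$. In $\top$, put $\lfloor3\nu_l/8\rfloor$ members of label $l$ at $10$ and the rest at $11$. In $\bot$, put $\lfloor3\nu_l/8\rfloor$ at $01$ and the rest at $00$. A central record can be aligned with $\top$ by leaving its recipients unchanged, moving $01$ to $11$, and dividing $00$ between $10$ and $11$. Symmetrically, $\bot$ can be aligned with a central record while leaving that record's non-recipients unchanged. Only compliers gain in these alignments and in $(\bot,\top)$. So $B=0$ if all other records are central.

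Let $o$ have all counts within one of $\nu_l/4$. Obtain $o'$ by moving $\lfloor\nu_1/50\rfloor$ members of label $1$ from $01$ to $10$. For small $c'$, the $\ell_1$-balls of radius $c'n$ around $o$ and $o'$ consist of central records. Records in different balls are incomparable, since $D$ is larger and $Y$ is smaller in the second. The second ball has at least a constant times $n^{3k}$ records, so at least $2w$ of them share a value of $D$. These form an antichain for $\preceq$, and we take them as $\xi_\iota=\zeta_\iota$. Placing the chain in the first ball then gives (R1).

\emph{A winding walk.} Consider a lattice with a linear rank function and a basis of $d\ge2$ vectors, the last of rank one and the others of rank zero. Traverse a box of $m_1\times\dots\times m_d$ lattice points, with all $m_l\ge2$, in the usual back-and-forth order. Start at the origin. Let the first coordinate vary fastest and initially increase, and let the last coordinate only decrease. Dilate this path by $4b$, for an integer $b$ chosen below, and divide each dilated edge into unit steps. This gives a walk $\bz_0,\bz_1,\dots$ of nonincreasing rank. At least a quarter of any initial list of edges point in the positive first direction.

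Nonconsecutive edges are at distance at least $4b$, with distance measured by the $\ell_1$-norm in the chosen basis. Hence
\begin{equation}\label{eq:local}
{\rm dist}(\bz_i,\bz_j)\le b\quad\Longrightarrow\quad|i-j|\le b.
\end{equation}

For one label, let $\be_{00},\dots,\be_{11}$ be the unit count vectors, and put
\[
\ba=\be_{01}-\be_{10},\quad\bb=\be_{00}+\be_{11}-\be_{01}-\be_{10},\quad\bh=\be_{10}-\be_{00},\quad\br=\be_{11}-\be_{00}.
\]
The first three form a basis of the count changes with total zero, and their ranks are $0,0,1$. Each of $\br\pm\ba$, $\br\pm\bb$ and $\br\pm\bh$ is a sum of at most two upward moves of single members. A subscript $l$ will indicate the label. Note also that if $u\le v$, then label by label
\begin{equation}\label{eq:cone}
\|v-u\|_1\le2(|v|-|u|).
\end{equation}

\emph{The chain for $t=\CO$.} Use $d=3k$ and the basis
\[
\ba_1,\bb_1,\bh_1-\bh_k,\ \dots,\ \ba_{k-1},\bb_{k-1},\bh_{k-1}-\bh_k,\ \ba_k,\bb_k,\bh_k .
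\]
Take $m_1=m_2=m_3=\lfloor c''n/s\rfloor$ and all other sides $\lfloor c''n\rfloor$. Let $\mathsf S$ multiply the component for label $1$ by $s$, and set
\[
u_i=o+\mathsf S\bz_i,\qquad v_i=o+\mathsf S\Big(\bz_i+2\sum_l\br_l\Big).
\]
If $c''$ and then $c$ are small enough, these records lie in the first ball and the walk has at least $cn^{3k}/s^3$ steps. Central records have enough members in every state to make the required moves with distinct members. Thus $u_{i-1}\preceq v_i$, and $u_i\preceq v_i$ with only compliers gaining. In particular $A=0$.

Suppose $i<j$ and $u_i\preceq v_j$. The vector $\bz_j-\bz_i+2\sum_l\br_l$ has rank at most $4k$. Inequality \eqref{eq:cone} is unaffected by scaling a label, so this vector has $\ell_1$-norm at most $8k$. Therefore ${\rm dist}(\bz_i,\bz_j)$ is bounded by a constant depending only on $k$. Take $b$ to be at least that constant, so that $j-i\le b$ by \eqref{eq:local}.

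Give weight $\gamma=s$ to the $2b$-th step of each edge that points along $+\ba_1$, and weight zero to all other steps. A pair $u_i\preceq v_j$ that spans a weighted step has $\bz_i$ and $\bz_j$ on that edge, so it spans no other. Its count at $01$ for label $1$ rises by $s(j-i)\ge s$. The state $01$ can be entered only from $00$, which is a gain for an NT. This proves (R2), with total weight at least $s\lfloor L/(4b)\rfloor/4$.

\emph{The chain for $t=\NT$.} For label $1$, describe a record by four counts, measured relative to $o$: the numbers of members with receipt $1$, with outcome $1$, with both, and with at least one of the two. The first two and the last two have equal sums, and there is no other linear constraint. These are the counts of the four nontrivial upward closed sets of states. By Hall's theorem, an alignment exists for this label if and only if none of the four decreases.

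Let $\lambda=\lfloor c''n\rfloor$. To a point $(x,y)\in\mathbb Z^2$ with $|x|,|y|\le\lambda/10$, assign the following counts:
\[
\begin{array}{c|c|c}
&\text{control}&\text{treated}\\\hline
\text{kind I}&(x,\ x,\ y,\ 2x-y)&(2y-x+\lambda,\ x,\ y,\ y+\lambda)\\
\text{kind II}&(x,\ x,\ 2x-y-\lambda,\ y+\lambda)&(x,\ 2y-x+\lambda,\ y,\ y+\lambda)
\end{array}
\]
Compare a control entry at $(x,y)$ with a treated entry at $(x',y')$. For each of the four combinations of kinds, two of the four inequalities hold automatically, and the other two read $x\le x'$ and $y\le y'$. Receipt increases strictly if $x<x'$. The relative count at $01$ is the second count minus the third. In both columns it equals $x-y$ for kind I and $y-x+\lambda$ for kind II.

Run the walk in the product of $\mathbb Z^2$, with rank $x+y$, and the count changes for labels $2,\dots,k$. Use the basis consisting of $(1,-1)$, then $\ba_l,\bb_l,\bh_l-(1,0)$ for $l\ge2$, and finally $(1,0)$. Here $d=3k-1$. With all sides a small multiple of $\lambda$, the walk has at least $cn^{3k-1}$ steps. Let $u_i$ be the control record at $\bz_i$, and let $v_i$ be the treated record at $\bz_i+(2,2)+2\sum_{l\ge2}\br_l$. Both are of kind I if $\lfloor i/(4b)\rfloor$ is even, and of kind II otherwise. For small $c''$ they lie in the first ball.

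As before, $u_{i-1}\preceq v_i$ and $u_i\preceq v_i$. For label $1$, the records $u_i$ and $v_i$ have equal counts at $01$. Their difference is then a nonnegative combination of the moves $00\to10$ and $10\to11$, so no NT need gain and $A=0$. If $i<j$ and $u_i\preceq v_j$, then the increments in $x$ and $y$ are nonnegative and \eqref{eq:cone} controls the other labels. The previous argument again gives $j-i\le b$ for a suitable constant $b$.

Give weight $\lambda/2$ to each step from kind I to kind II, and zero to the others. A pair $u_i\preceq v_j$ spans at most one weighted step. If it does, then $u_i$ is of kind I and $v_j$ is of kind II, so the count at $01$ rises by at least $\lambda-4\lambda/10>\lambda/2$. This proves (R2), with total weight at least $(\lambda/2)\lfloor L/(8b)\rfloor$. \qed

\subsubsection{Proof of Part (b)}

Let $\bot$ have all members at $00$ and $\top$ have all members at $11$. Reserve three labels. Their members have states $(00,01,00)$, respectively, in every $u_i$, states $(10,01,00)$ in every $v_i$, and states $(10,00,01)$ in every cell. This separates the cells from the chain and provides all required strict increases in receipt. Since $k\to\infty$, we have $n=K^{o(1)}$. So there are $K^{1-o(1)}$ possible cell records with a common value of $D$. Take $2L$ of them as $\xi_\iota=\zeta_\iota$.

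Reserve $\lfloor\eta k/4\rfloor$ further labels to carry the cost. For even $i$, their members are at $00$ in $u_i$ and at $11$ in $v_i$. For odd $i$, they are at $01$ in both. On these labels, $(u_i,v_i)$ has no cost and $u_{i-1}\le v_i$. For odd $i$, the pair $(u_{i-1},v_i)$ forces $\nu_*\lfloor\eta k/4\rfloor\ge\eta n/5$ NTs to gain.

Fix an integer $d\ge\max\{8/\eta,20/(c_0\eta)\}$. Divide the other labels into $d+2$ equal \emph{registers}, leaving fewer than $d+2$ labels fixed at $00$. In a register, choose a largest set of configurations of equal rank. These are pairwise incomparable under $\le$. Name them $0,\dots,\Theta-1$. There are at most $2n+1$ ranks, so
\[
\Theta^d\ge K^{(1-\eta/4)d/(d+2)-o(1)}\ge K^{1-\eta}.
\]
List $\{0,\dots,\Theta-1\}^d$ in back-and-forth order as $a_1,a_2,\dots$, so that each step changes one digit by one. Let $s_j$ be the digit sum of $a_j$ modulo $\Theta$, so that $s_j\ne s_{j+1}$. Form a sequence of register contents $x_0,x_1,\dots$ by listing
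\[
(a_j,s_j,s_j),\quad(a_j,s_j,s_{j+1}),\quad(a_{j+1},s_j,s_{j+1})\qquad\text{for }j=1,2,\dots .
\]
Consecutive terms differ in one register, and no third term agrees with them in all other registers. To see this, note that the terms with digits $a_j$ have the distinct check pairs $(s_{j-1},s_j)$, $(s_j,s_j)$ and $(s_j,s_{j+1})$. This settles the steps that change a check register. For a step that changes a digit, any term with check pair $(s_j,s_{j+1})$ has digit sum $s_j$ or $s_{j+1}$. Given the other digits, its digit string must be $a_j$ or $a_{j+1}$.

Give $u_i$ the contents $x_i$. Give $v_i$ the same contents, except that all members of the register in which $x_{i-1}$ and $x_i$ differ are at $11$. Then $u_j\preceq v_i$ exactly when $j\in\{i-1,i\}$. So (R2) holds with $\gamma_i=\eta n/5$ for odd $i$ and $\gamma_i=0$ for even $i$. Only the overwritten register contributes to $\kappa(u_i,v_i)$, which gives $A\le nL/d\le c_0\Gamma/2$. The bound $B\le n$ is immediate. \qed

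\subsubsection{Proof of Part (c)}

Write a record as its two (receipt, outcome) pairs. Choose $3/4>x_0>\dots>x_L>1/2$ and distinct $y_\iota\in(0,0.1)$. Put $\bot=\{(0,0),(0,0)\}$, $\top=\{(1,1),(1,1)\}$, and
\begin{align*}
\xi_\iota&=\{(0,y_\iota),(0,1-y_\iota)\},&\zeta_\iota&=\{(1,y_\iota),(1,1-y_\iota)\},\\
u_i&=\{(0,0.2),(0,x_i)\},&v_i&=\{(1,0.4),(1,x_{i-1})\}\quad(i\text{ even}),\\
u_i&=\{(0,0.4),(0,x_i)\},&v_i&=\{(0,0.4),(1,x_{i-1})\}\quad(i\text{ odd}).
\end{align*}
Comparing the smaller and the larger outcomes gives (R1). Also $u_i\preceq v_j$ exactly when $j\le i+1$, and the alignment is unique. For odd $i$, the pair $(u_{i-1},v_i)$ has an NT who gains $0.2$. This gives (R2) with $\Gamma=L/10$. Since $L$ is even, only compliers gain in the pairs listed in (R3). \qed

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Acerenza, S., J. Martinez-Iriarte, A. S\'anchez-Becerra, and P. E. Spini (2025). Sharp bounds for within-household encouragement designs with interference. arXiv:2503.14314.
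\item Aliakbarpour, M., T. Gouleakis, J. Peebles, R. Rubinfeld, and A. Yodpinyanee (2019). Towards testing monotonicity of distributions over general posets. arXiv:1907.03182.
\item Balke, A. and J. Pearl (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Amer. Statist. Assoc.} 92, 1171--1176.
\item Bhandari, S., F. Li, and M. J. Daniels (2026). A Bayesian machine learning approach to direct and spillover effects in cluster-randomized trials with noncompliance. arXiv:2610.27425.
\item Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
\item Cowling, B. J. et al.\ (2009). Facemasks and hand hygiene to prevent influenza transmission in households: a cluster randomized trial. \emph{Ann. Intern. Med.} 151, 437--446.
\item Ji, W., L. Lei, and A. Spector (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
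\item Kang, H. and L. Keele (2018). Spillover effects in cluster randomized trials with noncompliance. arXiv:1808.06418.
\item Kautz, W. H. (1958). Unit-distance error-checking codes. \emph{IRE Trans. Electron. Comput.} 7, 179--180.
\item Lepski, O., A. Nemirovski, and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\item Nibbering, D. and M. Oosterveen (2025). Policy-relevant causal effect estimation using instrumental variables with interference. arXiv:2509.12538.
\item Park, C. and H. Kang (2023). Assumption-lean analysis of cluster randomized trials in infectious diseases for intent-to-treat effects and network effects. \emph{J. Amer. Statist. Assoc.} 118, 1195--1206. Theorem numbers refer to arXiv:2012.13885.
\item Semenova, V., G. Khandamiryan, and Y. Korobka (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.
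\item van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Voronin, A. (2025a). The linear programming approach to partially identified models. arXiv:2503.14940.
\item Voronin, A. (2025b). Generalized optimal transport. Preprint.
\end{list}

\end{document}
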